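# Sums of Numbers $2^a5^b$ with No Summand Dividing Another

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given coprime integers $p,q\ge2$, a positive integer is *representable* if it is a sum of numbers $p^aq^b$, none of which divides another. Erdős and Lewin proved that all large integers are representable only for $\{p,q\}=\{2,3\}$, and asked about the density of the non-representable integers for other pairs. We settle this question for $\{2,5\}$: at most $O(x^{1-\delta})$ integers up to $x$ are non-representable, for some $\delta>0$. The proof joins a $5$-adic greedy algorithm to a $2$-adic one by means of finite certificates. We also show that every pair other than $\{2,3\}$ has infinitely many pairwise coprime non-representable integers. The density question remains open for four pairs.

## 1. Introduction

Let $p,q\ge2$ be coprime integers. A positive integer is *$\{p,q\}$-representable* if it can be written as
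$$n=p^{a_1}q^{b_1}+\dots+p^{a_r}q^{b_r},\qquad a_1>\dots>a_r\ge0,\quad 0\le b_1<\dots<b_r. \tag{1.1}$$
The conditions on the exponents say exactly that no summand divides another, and we call (1.1) an *antichain sum*. Let $E_{p,q}(x)$ count the non-representable positive integers up to $x$. For example, for the pair $\{2,5\}$ one has $39=25+10+4$ and $133=125+8=5+128$, while $3$, $11$ and $49$ are not representable.

A short induction shows that every positive integer is $\{2,3\}$-representable. Blecksmith, McCallum and Selfridge [2], Yu and Chen [8], and Yang and Zhao [7] showed that the summands can be taken large. Erdős and Lewin [4] proved that every other pair has infinitely many non-representable integers. They asked what can be said about the density of these integers, and whether infinitely many of them are coprime. These questions form Problem 1110 in [3].

As background, we review what is known. Yu and Chen [8] showed that the representable integers have density zero unless the pair is $\{2,3\}$ or one of
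$$\{2,5\},\quad\{2,7\},\quad\{2,9\},\quad\{3,4\},\quad\{3,5\}. \tag{1.2}$$
They answered the coprimality question affirmatively except for $\{2,5\}$, $\{2,9\}$ and $\{3,5\}$.

We also recall unrefereed announcements connected with [3], which we have not been able to consult. As we remember them, they give positive lower density of the representable integers for $\{2,5\}$ and $\{3,4\}$, and infinitely many non-representable integers prime to $pq$ in the three remaining cases. To our knowledge the density has not been determined for any pair in (1.2), and no pair besides $\{2,3\}$ was known to represent almost all integers.

Our main result determines the density for $\{2,5\}$.

**Theorem 1.1.** *There is a constant $\delta>0$ such that, for large $x$,*
$$(\log x)^3\ll E_{2,5}(x)\ll x^{1-\delta}.$$
*In particular, almost all positive integers are $\{2,5\}$-representable.*

The lower bound comes from a construction that works for every pair other than $\{2,3\}$.

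**Theorem 1.2.** *If $\{p,q\}\ne\{2,3\}$, there is an infinite set of non-representable integers that are pairwise coprime and prime to $pq$.*

The construction starts from a small non-representable integer and confines a ratio $p^A/q^B$ to a window. We recall that idea from the announcements above, and claim no priority for the part of Theorem 1.2 that they cover.

The upper bound is proved in §§2–5. The greedy algorithm of §4 represents most integers up to a bounded multiple of a power of $5$, and the certificates of §3 absorb that error. This gives density one, which is then applied at a fixed scale to obtain the power saving. The lower bound and Theorem 1.2 are proved in §6. No machine computation is used.

## 2. Antichain Sums

In §§2–5 the pair is $\{2,5\}$, and $\lg$ denotes the logarithm to base $2$. Let $S(\alpha,\beta)$ be the set of antichain sums of terms $5^a2^b$ with $0\le a<\alpha$ and $0\le b<\beta$, including the empty sum $0$. Either bound may be $\infty$. Clearly $2S(\alpha,\beta)\subset S(\alpha,\beta+1)$ and $5S(\alpha,\beta)\subset S(\alpha+1,\beta)$.

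Antichain sums can be concatenated:
$$5^{\alpha}S(\alpha',\beta)+2^{\beta}S(\alpha,\beta')\subset S(\alpha+\alpha',\beta+\beta'). \tag{2.1}$$
Indeed, each term from the first set has a larger exponent of $5$, and a smaller exponent of $2$, than each term from the second.

**Lemma 2.1.** (i) *Every class mod $2^\beta$ contains an element of $S(\beta,\beta)$ smaller than $5^\beta$.*

(ii) *Every class mod $5^\alpha$ contains an element of $S(\alpha,4\alpha)$.*

*Proof.* (i) The $2^\beta$ sums $\sum_{l<\beta}\epsilon_l2^l5^{\beta-1-l}$ with $\epsilon_l\in\{0,1\}$ are distinct mod $2^\beta$, and each is at most $(5^\beta-2^\beta)/3$.

(ii) For $i=0,\dots,\alpha-1$ in turn, use either no term or one term $5^i2^b$ with $4(\alpha-1-i)\le b<4(\alpha-i)$. Since $2$ is a primitive root mod $5$, one of these five choices gives the required class mod $5^{i+1}$. ∎

We rescale the sums by setting
$$\mathcal G=\bigcup_{\beta\ge0}2^{-\beta}S(\infty,\beta),$$
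which is an increasing union. By (2.1),
$$u\in S(\alpha,\beta),\ \ Y\in\mathcal G\quad\Longrightarrow\quad 2^{-\beta}(u+5^\alpha Y)\in\mathcal G. \tag{2.2}$$
In particular $\mathcal G$ is closed under the maps $Y\mapsto Y/2$, $Y\mapsto 5Y$ and $Y\mapsto(5Y+1)/2$.

**Lemma 2.2.** *Every integer is a difference of two elements of $\mathcal G$.*

*Proof.* The set $\mathcal G-\mathcal G$ is symmetric, contains $0$, and is closed under $c\mapsto c/2$, $c\mapsto5c$ and $c\mapsto(5c\pm1)/2$. It contains
$$1=\frac{5^3+2^3}{2^7}-\frac5{2^7}.$$
Now use induction on $c\ge2$. If $5\mid c$, then $c=5(c/5)$. Otherwise $2^jc\equiv\pm1\pmod5$ for some $j\in\{1,2\}$. Hence $c=(5c'\pm1)/2^j$ for an integer $c'$ with $1\le c'\le(4c+1)/5<c$. ∎

**Lemma 2.3.** *For every integer $K\ge0$ there is a $Z$ such that $Z,Z+1,\dots,Z+K$ all lie in $\mathcal G$.*

*Proof.* For $K=0$ take $Z=0$. Suppose that $K\ge 1$ and $Z+t\in\mathcal G$ for $0\le t<K$. Choose $\alpha$, and then $\beta\ge4\alpha$, such that $u_t=2^\beta(Z+t)\in S(\alpha,\beta)$ for these $t$.

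By Lemma 2.1(ii), the integer $2^\beta(Z+K)$ equals $u_K+5^\alpha c$ with $u_K\in S(\alpha,\beta)$ and $c\in\mathbb Z$. Write $c=Y-Y'$ with $Y,Y'\in\mathcal G$, and put $Z'=Z+2^{-\beta}5^\alpha Y'$. Then
$$Z'+t=2^{-\beta}(u_t+5^\alpha Y')\quad(0\le t<K),\qquad Z'+K=2^{-\beta}(u_K+5^\alpha Y).$$
All of these lie in $\mathcal G$ by (2.2). ∎

## 3. Completion Certificates

The following finite data will turn an approximate representation into an exact one.

**Definition 3.1.** A *completion certificate of length $K$ and level $\nu$* consists of integers $\alpha_0\ge 0$ and $k\ge\nu+2$ and a finite set $\mathcal C$ of integers, with two properties.

1. If $m\in\mathcal C$ and $t\in\{0,1,\dots,K\}$, then $m+2^kt\in S(\alpha_0,k)$.
2. If $2^\nu\nmid w$, there is an $m\in\mathcal C$ such that any $2^k$ consecutive nonnegative integers include a solution $a$ of $5^am\equiv w\pmod{2^k}$.

As an example, $m=5$ has property 1 with $K=1$, $\alpha_0=4$ and $k=7$, since $5+2^7=5^3+2^3$. It serves in property 2 for all $w\equiv1\pmod4$.

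**Theorem 3.1.** *Completion certificates exist for every length $K$ and every level $\nu\ge1$.*

*Proof.* By Lemma 2.3 there are $m_0,\alpha_1,\beta_1$ with $m_0+2^{\beta_1}t\in S(\alpha_1,\beta_1)$ for $0\le t\le K$. Put $\mu=\nu+2$, $k=\beta_1+\mu$, $\alpha_0=\alpha_1+\mu$, and
$$\mathcal C=\{5^{\alpha_1}e+2^\mu m_0:\ e\in S(\mu,\mu)\}.$$
Property 1 follows from (2.1).

If $2^\nu\nmid w$, Lemma 2.1(i) gives an $m\in\mathcal C$ with $m\equiv w\pmod{2^\mu}$. Then $m$ and $w$ have the same $2$-adic valuation, and their odd parts agree mod $4$. The powers of $5$ run through all classes mod $2^k$ that are $1$ mod $4$, with period $2^{k-2}$. This gives property 2. ∎

## 4. The Greedy Algorithm

The algorithm below matches one base $5$ digit of $N$ at each step. When no size restriction intervenes, a step lowers the exponent of $2$ by $2$ on average. Since $2^2<5$, the terms tend to grow, and we use this slack to steer their sum toward a real target $T$.

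Fix $0<\eta\le2^{-16}$ and put $\kappa=2^{-\eta}$. We allow negative powers of $2$, so congruences mod $5^i$ are taken in $\mathbb Z[1/2]$.

**Greedy Algorithm.**

(0) *Input.* Integers $N$ and $b_0$, and real numbers $T\ge F_0>0$. Put $F_i=\kappa^iF_0$ and $s_0=0$.

(1) *Digit step.* Given $s_i\equiv N\pmod{5^i}$, let $r_i$ be the class of $(N-s_i)/5^i$ mod $5$. If $r_i=0$, put $j_i=0$. Otherwise let $j_i\in\{1,2,3,4\}$ satisfy $2^{b_i-j_i}\equiv r_i\pmod5$.

(2) *Size step.* Put $\rho_i=T-s_i$ and $W_i=\rho_i-F_{i+1}$. If $j_i=0$, put $b_{i+1}=b_i$ and $s_{i+1}=s_i$. Otherwise let $b_{i+1}$ be the largest of
$$b_i-j_i,\quad b_i-j_i-4,\quad b_i-j_i-8,\ \dots$$
for which $5^i2^{b_{i+1}}\le W_i$, and put $s_{i+1}=s_i+5^i2^{b_{i+1}}$. Return to (1) with $i+1$.

By induction,
$$s_i\equiv N\ (\mathrm{mod}\ 5^i),\qquad \rho_i\ge F_i,\qquad s_i\in2^{b_i}S(i,b_0-b_i). \tag{4.1}$$
We measure the state of the algorithm by
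$$g_i=\lg\frac{\rho_i}{5^i2^{b_i}},\qquad v_i=\lg\frac{\rho_i}{F_i}\ge0,\qquad \Phi_i=\max(g_i,3)+2^{12}v_i.$$
Since $g_i\le\Phi_i$ and $v_i\le\Phi_i$,
$$\Phi_i\le C\quad\Longrightarrow\quad 5^i2^{b_i}\ge2^{-C}F_i\ \text{ and }\ F_i\le\rho_i\le2^CF_i. \tag{4.2}$$

**Theorem 4.1.** *There are positive constants $\theta,c,c_1,C_0,C_1$, depending only on $\eta$, with the following property. If $T,F_0,b_0$ are fixed and $N$ is uniformly distributed mod $5^a$, then*

(i) $\ \mathbb E\,e^{\theta\Phi_a}\le e^{\theta\Phi_0-ca}+C_1$;

(ii) *with probability at least $1-e^{\theta\Phi_0-ca/2}$, more than $c_1a$ indices $i<a$ have $\Phi_i<C_0$.*

*Proof.* We use a drift argument of the type given by Hajek [5]. The pair $(s_i,b_i)$ depends only on $N$ mod $5^i$. Conditioned on that class, $j_i$ is uniform on $\{0,\dots,4\}$ for $i<a$. This is the analogue of an observation of Terras [6] on parity sequences.

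Put $h_i=\lg(\rho_i/W_i)$ and $H=-\lg(1-\kappa)\ge16$. Since $W_i=\rho_i-\kappa F_i$, we always have $h_i\le H$, and we have $h_i\le1$ when $v_i\ge1$.

At each step either $b_{i+1}=b_i-j_i$, or else $5^i2^{b_{i+1}}>W_i/16$ by maximality. As $\rho_{i+1}\le\rho_i$, this gives
$$g_{i+1}\le\max(g_i+j_i-\lg5,\ h_i+2),\qquad v_{i+1}\le v_i+\eta. \tag{4.3}$$
Write $\Delta_i=\Phi_{i+1}-\Phi_i$. Since $2^{12}\eta\le1/16$, we always have $\Delta_i\le H$. There are two cases in which we can do better.

*Case (a): $g_i\ge\max(h_i,1)+5$.* Here (4.3) gives $\Delta_i\le j_i-\lg5+1/16$. The right side has mean less than $-1/4$.

*Case (b): $v_i\ge1$ and $g_i<6$.* Here $\max(g_i,3)$ increases by at most $2$. If $j_i\ne0$, the new term is at least
$$\min(5^i2^{b_i-4},\,W_i/16)\ge2^{-10}\rho_i,$$
so $v_{i+1}\le v_i+\eta-2^{-10}$. Hence $\Delta_i\le2+1/16-4\cdot\mathbf 1_{j_i\ne0}$. Again the right side has mean less than $-1/4$.

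If neither case holds, then $v_i<1$ and $g_i<H+5$, so $\Phi_i<C_0:=H+5+2^{12}$. The upper bounds in (a) and (b) are bounded random variables of negative mean. Hence there are $\theta,c>0$ such that
$$\mathbb E\big(e^{\theta\Delta_i}\mid N\bmod5^i\big)\le e^{-c}\qquad\text{whenever }\Phi_i\ge C_0.$$
It follows that $\mathbb E\,e^{\theta\Phi_{i+1}}\le e^{-c}\,\mathbb E\,e^{\theta\Phi_i}+e^{\theta(C_0+H)}$, and iteration gives (i).

For (ii), let $L_i$ count the indices $l<i$ with $\Phi_l<C_0$. Then
$$\exp\big(\theta\Phi_i+ci-(\theta H+c)L_i\big)$$
is a supermartingale. Since $\Phi_a\ge0$, Markov's inequality gives (ii) with $c_1=c/(2\theta H+2c)$. ∎

## 5. Density Results

We first prove density one, with room to spare in the exponent of $5$. Put $\gamma'=\lg5+2^{-16}$.

**Theorem 5.1.** *Fix $M\ge1$, and let $\alpha=\lfloor\beta/\gamma'\rfloor$. As $\beta\to\infty$, all but $o(2^\beta)$ of the integers $w\in[0,M2^\beta]$ lie in $S(\alpha,\beta)$.*

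*Proof.* Let $0<\varepsilon<1$, and use the constants of Theorem 4.1 for $\eta=2^{-16}$. Choose positive integers $C$ and $\nu$ with $(1+C_1)e^{-\theta C}\le\varepsilon$ and $2^{-\nu}\le\varepsilon$. Take a completion certificate $(\alpha_0,k,\mathcal C)$ of length $4^C$ and level $\nu$. Finally choose an integer $d\ge\alpha_0$ so large that, for all $\beta$ and all $a\le\alpha-d$,
$$2^{C+\gamma'a}\le\varepsilon2^{\beta-k},\qquad 5^a\max\mathcal C\le\varepsilon2^\beta.$$

Fix a class mod $2^k$ that is not divisible by $2^\nu$. For large $\beta$, the certificate gives $m\in\mathcal C$ and $a\in(\alpha-d-2^k,\alpha-d]$ such that $5^am$ lies in this class. The members of the class in $[0,M2^\beta]$ have the form
$$w=5^am+2^kN,\qquad -\varepsilon2^{\beta-k}\le N\le M2^{\beta-k}.$$
Discard those with $N<\varepsilon2^{\beta-k}$. Cover the remaining range of $N$ by disjoint intervals $[T,T+5^a)$ with $\varepsilon2^{\beta-k}\le T\le M2^{\beta-k}$. Their total length is at most $(M+1)2^{\beta-k}$.

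On each interval run the Greedy Algorithm with that $T$, with $b_0=\beta-k$, and with $F_0=2^{C+\gamma'a}\le T$. Then $F_a=2^C5^a$. Since $\beta-\gamma'a$ is bounded, $\Phi_0$ is bounded independently of $\beta$ and $T$. By Theorem 4.1(i), for large $\beta$ we have $\Phi_a\le C$ for all but a fraction $\varepsilon$ of the integers $N$ in the interval.

For such $N$, (4.2) gives $b_a\ge0$ and $0<\rho_a\le4^C5^a$. By (4.1), $s_a\in S(a,\beta-k)$ and $N=s_a+5^at$ for an integer $t$ with $0\le t\le4^C$. Therefore
$$w=5^a(m+2^kt)+2^ks_a\in5^aS(\alpha_0,k)+2^kS(a,\beta-k)\subset S(\alpha,\beta).$$

Summing over the classes, and counting all multiples of $2^\nu$ as exceptions, we find $O(\varepsilon M2^\beta)$ exceptions with an absolute implied constant. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

To obtain a power saving we give the Greedy Algorithm many opportunities to finish. Fix a rational number $\gamma$ with $\lg5<\gamma<\gamma'$. From now on $\eta=\gamma-\lg5$, and $C_0,c_1$ are the corresponding constants of Theorem 4.1. Let $x=2^X$ with $X$ a large integer, and put
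$$M=2^{2C_0+2},\qquad B_i=\lfloor X-1-C_0-\gamma i\rfloor.$$

**Definition 5.1.** An index $i\ge0$ with $B_i\ge0$ is *open* for $n$ if $S(\infty,B_i)$ contains every integer $m$ satisfying
$$2^{B_i}\le m\le M2^{B_i},\qquad 5^im\equiv n\pmod{2^{B_i}}.$$
Otherwise it is *blocked*.

The next proof chains together finite blocks, indexed by residue classes, each with a guaranteed ratio of exponents. This is the certificate technique of Applegate and Lagarias [1], except that here a small proportion of the classes may fail.

**Theorem 5.2.** *For each $\varepsilon_0>0$ there is a $\delta_0>0$ such that all but $O(x^{1-\delta_0})$ integers $n\in[x,2x)$ have at most $\varepsilon_0X$ blocked indices.*

*Proof.* Put $\Lambda=(1/\gamma-1/\gamma')^{-1}$, and choose $0<\varepsilon<\min(1,\varepsilon_0/(1+\Lambda))$. Let $L$ be a positive integer such that $\beta=\gamma L$ is an integer. Put $\alpha=\lfloor\beta/\gamma'\rfloor$ and $\lambda=L-\alpha$, so that $\lambda\ge\beta/\Lambda$.

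Call a class mod $2^\beta$ *good* if all its members in $[0,M2^\beta]$ lie in $S(\alpha,\beta)$, and *bad* otherwise. By Theorem 5.1 we can fix $L$ so large that at most a fraction $\varepsilon$ of the classes are bad, and also $2^\beta\ge2\cdot5^L$.

Since $B_{i-L}=B_i+\beta$, the indices split into $L$ progressions $i_r=i_0-rL$, $0\le r\le R$, each with $0\le B_{i_0}<\beta$ and $R\le X/\beta$. Fix one progression. Write $B(r)=B_{i_r}$ and $U_r=5^{i_r}2^{B(r)}$, so that $U_{r+1}\ge2U_r$.

We construct integers $e_r\le i_r$ and numbers $u_r$ with
$$u_r\in5^{e_r}S(\infty,B(r)),\qquad u_r\equiv n\ (\mathrm{mod}\ 2^{B(r)}),\qquad 0\le u_r\le2U_r. \tag{5.1}$$
The $e_r$ may be negative, so these congruences are taken in $\mathbb Z[1/5]$. Start with $e_0=i_0-\beta$, and obtain $u_0$ from Lemma 2.1(i). Given $e_r$ and $u_r$, put $e=\min(e_r-\alpha,\,i_{r+1})$, and let
$$z_r=\frac{n-u_r}{5^e2^{B(r)}}\pmod{2^\beta}.$$

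- If $z_r$ is good, put $e_{r+1}=e$, and let $w\in S(\alpha,\beta)$ be the least nonnegative member of $z_r$.
- If $z_r$ is bad, put $e_{r+1}=e_r-\beta\le i_{r+1}$. By Lemma 2.1(i), choose $w\in S(\beta,\beta)$ with $w<5^\beta$ in the class of $(n-u_r)/(5^{e_{r+1}}2^{B(r)})$ mod $2^\beta$.

In both cases put $u_{r+1}=u_r+5^{e_{r+1}}2^{B(r)}w$. The added quantity is at most $U_{r+1}$, and $u_r\le U_{r+1}$. Together with (2.1), this gives (5.1) for $r+1$.

We claim that $i_{r+1}$ is open whenever $z_r$ is good and $e=i_{r+1}$. Let $m$ be as in Definition 5.1, and put
$$w'=(m-5^{-e}u_r)/2^{B(r)}.$$
This is an integer in the class $z_r$, and $w'\le M2^\beta$. Also $w'\ge0$, because $5^em\ge U_{r+1}\ge u_r$. Hence $w'\in S(\alpha,\beta)$, and
$$m\in5^\alpha S(\infty,B(r))+2^{B(r)}S(\alpha,\beta)\subset S(\infty,B(r+1)).$$
This proves the claim.

Now consider the deficit $d_r=i_r-e_r\ge0$, which starts at $\beta$. A bad step increases it by at most $\beta$, and a good step replaces it by $\max(d_r-\lambda,0)$. If there are $J$ bad steps, then at most $(J+1)\beta/\lambda\le\Lambda(J+1)$ good steps end with positive deficit. By the claim, the progression contains at most $(1+\Lambda)(J+1)$ blocked indices.

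Let $n$ be uniform in $[x,2x)$, so that it is uniform mod $2^X$. The pair $(e_r,u_r)$ depends only on $n$ mod $2^{B(r)}$, and $B(r+1)\le X$. Hence the classes $z_r$ are independent and uniform. By Chernoff's bound, $J\le2\varepsilon X/\beta$ except with probability exponentially small in $X$.

We apply this to each of the $L$ progressions and use $\beta>2L$. Outside a set of size $O(x^{1-\delta_0})$, the number of blocked indices is at most $(1+\Lambda)(\varepsilon X+L)$. This is at most $\varepsilon_0X$ for large $X$. ∎

*Proof of the upper bound in Theorem 1.1.* Let $a=\lfloor\frac12\log_5x\rfloor$. Apart from at most $\sqrt x$ integers, $[x,2x)$ is a disjoint union of intervals $[T,T+5^a)$. On each of them run the Greedy Algorithm with $N=n$, $b_0=X$ and $F_0=x/2$. Then $\Phi_0\le3+2^{13}$.

By Theorem 4.1(ii), all but $O(x^{1-\delta_1})$ integers $n\in[x,2x)$ have more than $c_1a$ indices $i<a$ with $\Phi_i<C_0$, for some $\delta_1>0$. Apply Theorem 5.2 with $\varepsilon_0=c_1/5$, noting that $a>X/5$ for large $X$. We conclude that, for some $0<\delta<1$, all but $O(x^{1-\delta})$ of these integers have an index $i<a$ which is not blocked and has $\Phi_i<C_0$.

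Fix such $n$ and $i$. For large $X$ we have $B_i>0$, so $i$ is open, and also $F_i\ge5^a$. Since $F_i/5^i=2^{X-1-\gamma i}$, (4.2) gives $b_i\ge B_i$. Hence $s_i\in2^{B_i}S(i,\infty)$, and $m=(n-s_i)/5^i$ is an integer with $5^im\equiv n\pmod{2^{B_i}}$. Moreover
$$F_i\le n-s_i\le2^{C_0}F_i+5^a\le2^{C_0+1}F_i,$$
so $2^{B_i}\le m\le M2^{B_i}$. As $i$ is open,
$$n=5^im+s_i\in5^iS(\infty,B_i)+2^{B_i}S(i,\infty),$$
and $n$ is representable by (2.1). Summing over dyadic intervals completes the proof. ∎

## 6. Non-Representable Integers

We return to arbitrary coprime $p,q\ge2$.

**Lemma 6.1.** *Let $y,z,A,B$ be positive integers. Then $yp^A+zq^B$ has no representation (1.1) in which all $a_j<A$ and all $b_j<B$.*

*Proof.* Suppose there is one, with terms $t_j=p^{a_j}q^{b_j}$. Put $a_0=A$ and
$$D_j=yp^A-(t_1+\dots+t_j)=(t_{j+1}+\dots+t_r)-zq^B.$$
For $0\le j<r$, the first expression is divisible by $p^{a_j}$ and the second by $q^{b_{j+1}}$. Thus $D_j>0$ implies $D_j\ge p^{a_j}q^{b_{j+1}}>t_{j+1}$, and so $D_{j+1}>0$. Since $D_0>0$, we get $D_r>0$. But $D_r=-zq^B$. ∎

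*Proof of Theorem 1.2.* If both members of the pair exceed $2$, let $p$ be the smaller and put $z=p-1$. Otherwise let $q=2$, so that $p\ge5$ is odd. In that case put $z=p-2$ if $p-1$ is a power of $2$, and $z=p-1$ if it is not.

In every case $1<z<p$, $\gcd(z,p)=1$, and each prime factor of $z+1$ divides $pq$. Also $z$ is not representable, since a representable integer below $p$ must be a power of $q$.

Let $A,B\ge1$ satisfy
$$z/q<p^A/q^B<p, \tag{6.1}$$
and put $n=p^A+zq^B$. Then $n$ is prime to $pq$, and
$$n<(q+1)p^A,\qquad n<(z+p)q^B.$$
Suppose that $n$ is representable.

If some terms have $b_j\ge B$, their sum is $z'q^B$ with $z'$ representable. All the other terms are divisible by $p$, so $z'\equiv z\pmod p$. As $0<z'<z+p$, this forces $z'=z$, which is impossible. Hence all $b_j<B$.

By Lemma 6.1 some terms have $a_j\ge A$. Let their sum be $y'p^A$. All the other terms are divisible by $q$, so $y'\equiv1\pmod q$. As $0<y'<q+1$, we get $y'=1$. The other terms therefore sum to $zq^B$. But a nonempty sum of terms with distinct exponents $b_j<B$ is not divisible by $q^B$. This contradiction shows that $n$ is not representable.

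Finally, suppose that finitely many such integers have been chosen, with product $P$. Since $\log p/\log q$ is irrational, (6.1) has a solution in which $A$ and $B$ are positive multiples of $\varphi(P)$. Then $n\equiv1+z\pmod P$, so $n$ is prime to $P$. The theorem follows by induction. ∎

*Proof of the lower bound in Theorem 1.1.* Here $p=5$, $q=2$ and $z=3$, and (6.1) has a solution $B\ge 1$ for every $A\ge1$. This gives $\gg\log x$ non-representable integers $n\le\sqrt x$ prime to $10$.

An antichain sum has at most one odd term, so if the sum is even then all its terms are even. The same holds for divisibility by $5$. Hence all the multiples $2^i5^jn$ are non-representable, and for each $n$ there are $\gg(\log x)^2$ of them up to $x$. ∎

## 7. Discussion

(1) *Which pairs represent almost all integers?*

A representable integer is congruent mod $p$ to $0$ or to a power of $q$. This excludes the class $3$ mod $7$ for $\{2,7\}$, the class $3$ mod $9$ for $\{2,9\}$, and the class $2$ mod $3$ for $\{3,4\}$. Combining this with [8] and Theorem 1.1, the representable integers have density one for $\{2,3\}$ and $\{2,5\}$, and for no other pair except possibly $\{3,5\}$.

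(2) *What is the density for the other four pairs in (1.2)?*

We have not determined it. Counting antichains in a rectangle of exponents shows that there are $O(x^\tau)$ representable integers up to $x$, where
$$\tau=(s+t)\log(s+t)-s\log s-t\log t,\qquad s=1/\log p,\quad t=1/\log q.$$
For the five pairs in (1.2), $\tau$ is approximately $1.263$, $1.127$, $1.045$, $1.120$ and $1.034$. Since these values exceed $1$, it is natural to conjecture that almost every integer satisfying the necessary congruence conditions is representable in each case.

Our proof uses the inequality $2^2<5$ in both Lemma 2.2 and Theorem 4.1. For $\{3,5\}$ the corresponding greedy step lowers the exponent of $3$ by $2$ on average, and $3^2>5$, so the drift has the wrong sign. An algorithm that looks many digits ahead might reverse the sign, but we expect that finding one would require a substantial computer search.
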